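\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\title{Spin$^c$ and Riemannian Spectral Triples by Compression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cond}{Condition}
\newtheorem*{condS}{Condition S}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spec}{sp}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Rr}{\mathcal{R}}
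\newcommand{\Zz}{\mathcal{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Cl}{\C\ell}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\OP}{\mathrm{OP}}
\newcommand{\Dhat}{\widehat{\D}}
\newcommand{\Hhat}{\widehat{\Hh}}
\newcommand{\psihat}{\widehat{\psi}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\ox}{\otimes}
\newcommand{\op}{\circ}
\newcommand{\scal}[2]{\langle#1\mathbin{|}#2\rangle}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorems of Lord, Rennie and V\'arilly that
pass between noncommutative spin$^c$ and Riemannian manifolds and match
their Poincar\'e dualities. In both directions, the new Dirac operator is
a direct summand of a bounded perturbation of several copies of the old
one. To verify the manifold axioms we assume a smoothness condition on the
right action, which the original argument uses tacitly. We prove that
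condition whenever the spinor bimodule is centred.
\end{abstract}

\tableofcontents

\parskip=6pt
\parindent=0pt

\section{Introduction}

On a closed oriented Riemannian manifold, a spin$^c$ structure is a Morita
equivalence between the Clifford algebra and the functions~\cite{Plymen}.
Twisting by the spinor bundle or its dual exchanges the Dirac operator,
which is the model for Connes' axioms~\cite{ConnesRecon}, with the
Hodge--de~Rham operator, which gives Kasparov's fundamental
class~\cite{Kasparov}. Lord, Rennie and V\'arilly axiomatised both sides
for noncommutative algebras. Their main results
\cite[Thms.~5.1, 5.2]{LRV} say that:
\begin{enumerate}
\item[(A)] twisting by the conjugate spinor module makes a spin$^c$
manifold Riemannian;
\item[(B)] twisting by a Morita equivalence between the Clifford algebra
and the coordinate algebra makes a Riemannian manifold spin$^c$.
\end{enumerate}
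In each case the two classes are related by a Kasparov product, which
transports Poincar\'e duality.

We obtain both results from one identity. If $\D_n$ is the sum of $n$
copies of $\D$, and $Q$ is a projector having bounded commutator with it,
then
\begin{equation}
Q\D_nQ + (1-Q)\D_n(1-Q) = \D_n + (2Q-1)[\D_n,Q].
\label{eq:key}
\end{equation}
The twisted operator $Q\D_nQ$ is thus a summand of a bounded perturbation
of~$\D_n$. Its selfadjointness, summability, integral, smooth domain,
regularity and Kasparov class can all be read off from this. We need no
bimodule connections, no Tomita theory, and no appeal to Kucerovsky's
criterion~\cite{Kucerovsky}. The gradings are removed once and for all,
after which (A) and~(B), in either parity, are instances of the same
proposition.

\textit{The hypotheses need a plain statement.} We use the axioms
of~\cite{LRV}, with the three conventions recorded in
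Remark~\ref{rk:conventions}. These suffice for the identities between
classes and for the equivalence of the two dualities. To show that the
twisted triple satisfies all the axioms, we also assume Condition~S of
Section~\ref{sec:conditions}. Its three clauses correspond to three steps
of~\cite{LRV} that we cannot justify from the axioms alone:
\begin{enumerate}
\item the twisted triple is taken to be regular, with the expected smooth
domain, although no regularity is assumed of the projector
\cite[Thm.~3.28]{LRV};
\item its absolute continuity is checked against the integral of the old
operator, not the new one \cite[\S\S5.1, 5.2]{LRV};
\item finiteness of the spinors as a left $\A$-module is obtained by
treating the left action on a summand of $\A^n$ as the diagonal one
\cite[Props.~4.9, 4.10]{LRV}.
\end{enumerate}
The third step amounts to supposing that the spinor bimodule is
\textit{centred}, that is, generated by vectors commuting with~$\A$. We
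prove that this supposition implies Condition~S, for both (A) and~(B). Our
theorems therefore cover the setting in which the original proof of~(A)
takes place, and others besides. We do not know whether Condition~S
follows from the bare axioms. In that generality, which is the one printed
in~\cite{LRV}, we do not prove that the twisted triple is a manifold.

Several ingredients are borrowed. The operator $Q\D_nQ$ is the twist by
the Grassmann connection~\cite{Book}. It appears in~\cite{LRV}, as do the
cyclic vector and the grading used in~(A), and \eqref{eq:key} is a
familiar device in index theory. Stability of the axioms under bounded
perturbations was studied by Chakraborty and Mathai~\cite{CM} and by
\'Ca\'ci\'c~\cite{Cacic}; our Lemma~\ref{lm:perturb} is a version of their
results. Zhang~\cite{Zhang} related Kasparov's class to an ungraded
spectral triple by a Morita equivalence in the classical case. The first
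clause of Condition~S is an analogue of Connes' strong
regularity~\cite{ConnesRecon}. For centred bimodules in noncommutative
Riemannian geometry, see~\cite{BGM}.

Section~\ref{sec:frames} constructs frames, and
Section~\ref{sec:compress} studies the compressed operator. In
Section~\ref{sec:conditions} we recall the axioms, show that compression
preserves them, and remove the grading from the fundamental class. The
theorems are stated and proved in Section~\ref{sec:main}. The Appendix
treats centred bimodules.

Our notation is as follows.
\begin{itemize}
\setlength{\itemsep}{0pt}
\item Script letters $\A,\B,\Cc$ denote unital dense $*$-subalgebras of
separable $C^*$-algebras $A,B,C$. Right multiplication by $b$ is written
$b^\op$, an element of the opposite algebra~$\B^\op$.
\item We call $\B$ \textit{local} if every $M_n(\B)$ is stable under
holomorphic functional calculus. Fr\'echet pre-$C^*$-algebras are
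local~\cite{Schweitzer}.
\item Tensor products of $C^*$-algebras are maximal. We write $\Cl_1^p$
for the graded algebra $\Cl_1 = \C^2$ when $p$ is odd, and for $\C$ when
$p$ is even.
\end{itemize}

\section{Equivalence bimodules and frames}
\label{sec:frames}

An \textit{equivalence} between $\B$ and $\B'$ will mean a pre-Morita
equivalence bimodule. This is a $\B$-$\B'$-bimodule $\F$ with full,
positive definite pairings ${}_\B(x|y)$ and $(x|y)_{\B'}$ satisfying
${}_\B(x|y)\,z = x\,(y|z)_{\B'}$, each algebra acting boundedly for the
pairing with values in the other. The completion of $\F$ is the
off-diagonal corner of a $C^*$-algebra, its linking
algebra~\cite[Ch.~3]{RW}. We compute inside that algebra, where
$$
{}_\B(x|y) = xy^*, \qquad (x|y)_{\B'} = x^*y ,
$$
and where the conjugate bimodule is $\F^\sharp = \{x^* : x \in \F\}$. An
equivalence has a class $[\F] \in KK(B'^\op,B^\op)$, which is invertible
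with inverse $[\F^\sharp]$.

\begin{defn}
A \textit{frame} of $\F$ is a column $f = (f_1,\dots,f_n)^T$ with entries
in $\F$ such that $f^*f = 1$ and such that its \textit{rank}
$r := \sum_i f_if_i^*$ is invertible in~$B$.
\end{defn}

\begin{lemma}
\label{lm:frame}
If one of $\B$, $\B'$ is local, then both are, and $\F$ has a frame. For
any frame, $q = ff^*$ is a projector in $M_n(\B)$ with $\tr q = r$. The
maps $x \mapsto xf^*$ and $b' \mapsto fb'f^*$ identify $\F$ with $\B^nq$
and $\B'$ with $qM_n(\B)q$, pairings included.
\end{lemma}

\begin{proof}
Suppose $\B$ is local. Since $xy^* + yx^* \leq xx^* + yy^*$, fullness
provides a column $e$ over $\F$ for which $s = \sum_i e_ie_i^*$ and
$t = e^*e$ are both invertible. The spectrum of $ee^* \in M_n(\B)$ lies in
$\{0\} \cup \spec t$. Let $g(\zeta)$ be $0$ near $0$ and $\zeta^{-1/2}$
near $\spec t$. Then $f := g(ee^*)\,e = e\,t^{-1/2}$ has entries in~$\F$,
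satisfies $f^*f = 1$, and has rank
$\sum_i e_it^{-1}e_i^* \geq s/\|t\|$. The two maps have inverses
$y \mapsto yf$ and $m \mapsto f^*mf$. In particular $\B'$, being a corner
of $M_n(\B)$, is local. If instead $\B'$ is given to be local, the same
argument applied to $\F^\sharp$ shows that $\B$ is.
\end{proof}

\section{Compressions and Kasparov modules}
\label{sec:compress}

\subsection{Bounded perturbations}

Let $\D$ be selfadjoint on $\Hh$ with compact resolvent. Put
$$
\La = (1+\D^2)^{1/2}, \quad \Hh_k = \Dom\La^k, \quad
\Hh_\infty = \textstyle\bigcap_k \Hh_k, \quad
\delta = [\La,\cdot\,], \quad \nabla = [\D^2,\cdot\,].
$$
Let $\OP^0 = \OP^0(\D)$ be the Fr\'echet algebra $\bigcap_k\Dom\delta^k$,
and let $\OP^k = \OP^0\La^k$. We use three standard facts. For the first
two see \cite[App.~B]{CMosc}, \cite{Uuye} and
\cite[Lemma~13.2]{ConnesRecon}; for the third see \cite[\S2]{CP}.
\begin{enumerate}
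\item[(P1)] The $\OP^k$ form a filtered algebra, with $\D \in \OP^1$ and
$\nabla(\OP^k) \subset \OP^{k+1}$. Elements of $\OP^k$ are bounded from
$\Hh_{s+k}$ to $\Hh_s$.
\item[(P2)] An operator $T$ on $\Hh_\infty$ lies in $\OP^0$ if and only if
$\nabla^k(T)\La^{-k}$ is bounded for all $k \geq 0$.
\item[(P3)] A bounded selfadjoint perturbation of $\D$ changes
$\D\La^{-1}$ by a compact operator.
\end{enumerate}

Fix an integer $p \geq 1$ and a Dixmier trace $\Tr_\omega$. Let $\Zz_p$ be
the ideal of operators whose singular values satisfy
$\sum_{k\leq N} s_k^p = O(\log N)$. It lies in the Schatten class of
exponent $p+1$, and by H\"older's inequality a product of $p$ of its
elements lies in the domain $\Zz_1$ of~$\Tr_\omega$. When
$\La^{-1} \in \Zz_p$, we get a positive functional
$$
\Psi_\D(T) := \Tr_\omega(T\La^{-p})
$$
on the bounded operators. For $x \in \OP^0$, the commutator
$[\La^{-p},x] = -\sum_{j=1}^p \La^{-j}\delta(x)\La^{j-p-1}$ is trace
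class. Hence, as in~\cite{CGS},
\begin{equation}
\Psi_\D(xT) = \Psi_\D(Tx) \qquad\text{for $x \in \OP^0$ and $T$ bounded.}
\label{eq:hypertrace}
\end{equation}

\begin{lemma}
\label{lm:perturb}
Let $\La^{-1} \in \Zz_p$ and let $\D' = \D + M$ with $M$ bounded and
selfadjoint.
\begin{enumerate}
\item[\textup{(a)}] Then $\La'^{-1} \in \Zz_p$ and $\Psi_{\D'} = \Psi_\D$.
\item[\textup{(b)}] If $M \in \OP^0(\D)$, then $\D'$ has the same spaces
$\Hh_k$ and the same Fr\'echet algebra $\OP^0$ as~$\D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Ad (a): By (P3), the unitaries $U = (\D+i)\La^{-1}$ and
$U' = (\D'+i)\La'^{-1}$ differ by a compact operator. So
$\La\La'^{-1} = U^*(U' - M\La'^{-1}) = 1+K$ with $K$ compact, that is,
$\La'^{-1} = \La^{-1}(1+K)$. Now expand $T\La'^{-p}$. The Dixmier trace of
each term is norm continuous in each occurrence of $K$, and vanishes if
that factor has finite rank. Only $T\La^{-p}$ survives.

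Ad (b): Since $M$ preserves each $\Hh_k$, induction gives
$\Dom \D'^k = \Hh_k$. Since $\D'^2 - \D^2 = \D M + M\D + M^2$ lies in
$\OP^1$, the derivation $[\D'^2,\cdot\,]$ also maps $\OP^k$ into
$\OP^{k+1}$. So $\OP^0(\D) \subset \OP^0(\D')$ by~(P2). In particular
$-M \in \OP^0(\D')$, which gives the reverse inclusion. In both cases the
topologies agree by the closed graph theorem.
\end{proof}

\subsection{The compressed triple}

Let $(\A,\Hh,\D)$ be a spectral triple with $\La^{-1} \in \Zz_p$. Its
\textit{Clifford algebra} $\Cc$ is generated by $\A$ and $[\D,\A]$, and
its \textit{integral} is $\psi := \Psi_\D|_\Cc$. For even $p$, the triple
is to be graded by an element $\Ga \in \Cc$.

Suppose that a local algebra $\B$ is $*$-represented on the right
of~$\Hh$, commuting with $\Cc$ and preserving $\Hh_\infty$, and that each
$[\D,b^\op]$ is bounded. There is then a class
$[\D] \in KK^p(A \ox B^\op,\C)$. Let $\F$ be an equivalence between $\B$
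and $\B'$, with a frame $f$ of rank~$r$. Let $M_n(\B)$ act on the right of
the space $\Hh^n$ of row vectors, and put
$$
q = ff^*, \qquad Q = q^\op, \qquad \Hhat = \Hh^nq, \qquad
\Dhat = Q\D_nQ\big|_{\Hhat}\,.
$$
The algebra $\B' = qM_n(\B)q$ acts on the right of~$\Hhat$.

\begin{prop}
\label{pr:compress}
The compression $(\A,\Hhat,\Dhat)$ is a $\Zz_p$-summable spectral triple.
Moreover:
\begin{enumerate}
\item[\textup{(a)}] The map $w \mapsto wQ$ identifies $\Cc$ isometrically
with the new Clifford algebra, taking $[\D,a]$ to $[\Dhat,a]$. The new
integral is $\psihat(w) = \Psi_\D(wr^\op)$.
\item[\textup{(b)}] $\B'$ has bounded commutators with $\Dhat$, and
$[\Dhat] = [\F] \ox_{B^\op} [\D]$.
\item[\textup{(c)}] If $\Cc$, $\B^\op$ and $[\D,\B^\op]$ lie in
$\OP^0(\D)$, then $\Hhat_\infty = \Hh_\infty^nq$ and
$\Cc \subset \OP^0(\Dhat)$. The topologies induced on $\Cc$ by
$\OP^0(\D)$ and $\OP^0(\Dhat)$ coincide.
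\end{enumerate}
\end{prop}

\begin{proof}
Let $\D' = \D_n + M$ be the operator in~\eqref{eq:key}, with
$M = (2Q-1)[\D_n,Q]$ bounded and selfadjoint. Then $\D'$ is selfadjoint
and commutes with~$Q$. So its summand $\Dhat$ is selfadjoint, and is
$\Zz_p$-summable by Lemma~\ref{lm:perturb}(a).

Ad (a): Since $Q$ commutes with $\Cc$, we have $[\Dhat,a] = [\D,a]Q$. The
diagonal entries of $wQ$ add up to $wr^\op$, and $r$ is invertible. Hence
$w \mapsto wQ$ is injective on~$C$, and
$$
\psihat(w) = \Psi_{\D'}(wQ) = \Psi_{\D_n}(wQ) = \Psi_\D(wr^\op).
$$

Ad (b): For $m \in qM_n(\B)q$ we have
$[\Dhat,m^\op] = Q[\D_n,m^\op]Q$. The class $[\F]$ is the inclusion
$B' \subset M_n(B)$ followed by the standard equivalence of $M_n(B)$
with~$B$. Its product with $[\D]$ is therefore the cycle $(\Hh^n,\D_n)$,
pulled back along that inclusion. By (P3) we may replace $\D_n$ by~$\D'$.
The cycle then splits as the sum of $(\Hhat,\Dhat)$ and a cycle with zero
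representation. For even $p$, all of this respects the grading~$\Ga$.

Ad (c): Now $Q$ and $M$ lie in $\OP^0(\D_n)$. By
Lemma~\ref{lm:perturb}(b), $\Hhat_\infty = Q\Hh_\infty^n$ and
$\OP^0(\Dhat) = Q\,\OP^0(\D_n)\,Q$ as Fr\'echet algebras. The map
$w \mapsto wQ$ is continuous, with continuous left inverse
$T \mapsto (r^{-1})^\op\sum_i T_{ii}$.
\end{proof}

\section{Spin$^c$ and Riemannian structures}
\label{sec:conditions}

\subsection{The axioms}

We restate the conditions of~\cite{LRV} on a spectral triple
$(\A,\Hh,\D)$, keeping their numbering.

\begin{cond}[Regularity]
$\Cc \subset \OP^0$, and $\A$ is complete for the seminorms
$\|\delta^k(a)\|$ and $\|\delta^k([\D,a])\|$, which make it a Fr\'echet
pre-$C^*$-algebra.
\end{cond}

\begin{cond}[Dimension]
$\La^{-1} \in \Zz_p$.
\end{cond}

\begin{cond}[Finiteness and absolute continuity]
The integral $\psi$ is faithful. As a left $\Cc$-module,
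$\Hh_\infty \simeq \Cc^mq_0$ for some projector $q_0$, and the resulting
pairing satisfies $\scal{\eta}{\xi} = \psi(\xi\eta^*)$.
\end{cond}

\begin{cond}[Orientability]
For some Hochschild $p$-cycle $\cc = \sum a^0 \ox\cdots\ox a^p$, the
operator $\Ga = \sum a^0[\D,a^1]\cdots[\D,a^p]$ is a selfadjoint unitary
that commutes with $\A$ and obeys $\Ga\D = (-1)^{p-1}\D\Ga$.
\end{cond}

\begin{cond}[Spin$^c$]
With this pairing, $\Hh_\infty$ is an equivalence between $\Cc$ and~$\A$.
\end{cond}

\begin{cond}[Riemannian]
There is a vector $\Phi$ such that $w \mapsto w\Phi$ is a bijection
$\Cc \to \Hh_\infty$ and $z = \Phi\Phi^*$ is central and strictly
positive. The left $\A$-module $\Hh_\infty$ is finite projective. There is
a grading $\eps$ that commutes with $\A$, anticommutes with $\D$ and
fixes~$\Phi$.
\end{cond}

A \textit{spin$^c$ manifold} satisfies Conditions 1--5. A
\textit{Riemannian manifold} satisfies Conditions 1--4 and~6. Since $\psi$
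is faithful, there is only one pairing with
$\scal{\eta}{\xi} = \psi(\xi\eta^*)$. One may normalise $\Phi$ by a scalar.

In the Riemannian case $z$ is invertible. Indeed, if $\xi_j = w_j\Phi$ are
the standard generators of $\Cc^mq_0$, then
$\Phi = \sum_j (\Phi\xi_j^*)\xi_j = z\sum_j w_j^*w_j\Phi$. So $\Hh_\infty$
is an equivalence between $\Cc$ and itself, with
$$
(v\Phi)\,w = vw\Phi, \qquad (v\Phi)^*(w\Phi) = zv^*w .
$$
In both cases, then, $\Hh_\infty$ is an equivalence between $\Cc$ and an
algebra $\B$, equal to $\A$ or to~$\Cc$. The identity
$\scal{\eta}{\xi b} = \psi(\xi b\eta^*)$ shows that $\B$ is
$*$-represented on the right of~$\Hh$.

For odd $p$, the \textit{double} of $(\A,\Hh,\D)$ is
$(\A,\Hh\oplus\Hh,\D\oplus-\D)$, graded by the flip. As in
\cite[App.~A]{LRV}, we identify the odd class $[\D]$ with the class of the
double in $KK(A\ox B^\op\ox\Cl_1,\C)$, the generator of $\Cl_1$ acting by
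$\bigl(\begin{smallmatrix}0&-i\\ i&0\end{smallmatrix}\bigr)$.

\begin{rmk}
\label{rk:conventions}
We adopt three conventions, each of which is in force in~\cite{LRV}.

(i) To speak of the Kasparov class of a manifold presupposes that the
$[\D,b^\op]$ are bounded, and we assume so. This is automatic if, as in
Connes' axioms, Condition~3 also holds over~$\A$. For then
$\xi = \sum_j a_j\xi_j$ with fixed $\xi_j$ and
$\|\xi\|^2 = \sum_j\psi(a_ja_j^*)$, while
$\|a\eta\|^2 \leq \|{}_\A(\eta|\eta)\|\,\psi(aa^*)$. So every left
$\A$-linear operator on $\Hh_\infty$ is bounded, and $[\D,b^\op]$ is one.

(ii) For a spin$^c$ manifold of odd dimension, we require the Clifford
algebra of the double to be all of $\Cc\oplus\Cc$, as is taken for granted
in \cite[\S5.1]{LRV}. The double has orientation operator
$\Ga\oplus-\Ga$, so this holds whenever $\Ga \in \A$. In particular it
holds under the irreducibility assumed in \cite[Prop.~4.10]{LRV}, which
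forces $\Ga = \pm1$.

(iii) A class $x \in KK^*(A\ox B,\C)$ satisfies \textit{Poincar\'e
duality} if both maps
$$
-\ox_A x : KK^*(\C,A) \to KK^*(B,\C), \qquad
-\ox_B x : KK^*(\C,B) \to KK^*(A,\C)
$$
are bijective. In the spin$^c$ case \cite{LRV} displays only the first
map, but uses both. Our proof compares the two maps separately.
\end{rmk}

\subsection{Twisting a manifold}

Let $\Hh_\infty$ be an equivalence between $\Cc$ and a local algebra $\B$,
and let $\F$ be an equivalence between $\B$ and~$\B'$. Here is the
additional hypothesis announced in the Introduction.

\begin{condS}[Smoothness of the twist]\leavevmode
\begin{enumerate}
\item[(S1)] $\B^\op$ and $[\D,\B^\op]$ lie in $\OP^0$.
\item[(S2)] For some frame of $\F$, of rank $r$, there is an $h \in \Cc$
with $\Psi_\D(wr^\op) = \psi(wh)$ for all $w \in \Cc$.
\item[(S3)] The left $\A$-module $\Hh_\infty$ is finite projective.
\end{enumerate}
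\end{condS}

Clause (S3) is already part of the Riemannian axioms. For a spin$^c$
manifold with a real structure, (S1) and (S3) follow by conjugating
with~$J$. Clause (S2) holds when $\psi$ is a factor trace, because its
left side is a trace dominated by a multiple of~$\psi$. All three clauses
hold in the centred case, by Proposition~\ref{pr:centred}.

\begin{prop}
\label{pr:axioms}
Assume Conditions 1--4, \textup{(S1)} and \textup{(S2)}. Then the
compression $(\A,\Hhat,\Dhat)$ satisfies Conditions 1--4 with the same
cycle~$\cc$. The element $h$ is central, positive and invertible. The
module $\Hhat_\infty = \Hh_\infty^nq$ has the pairing $h^{-1}\xi\eta^*$,
for which it is an equivalence between $\Cc$ and~$\B'$.
\end{prop}

\begin{proof}
Proposition~\ref{pr:compress} gives Conditions 1 and~2. The cycle $\cc$ is
now represented by $\Ga Q$, and $\Ga$ commutes with~$Q$; this gives
Condition~4.

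By \eqref{eq:hypertrace}, both $\psi$ and $\psihat$ are traces on~$\Cc$.
Choose $\kappa > 0$ with $r \geq \kappa$. Then $\psihat \geq \kappa\psi$,
so $\psihat$ is faithful. For $v,w \in \Cc$ and $\xi \in \Hh_\infty$,
$$
\psi\bigl(v(wh-hw)\bigr) = \psihat(vw) - \psihat(wv) = 0, \qquad
\scal{\xi}{h\xi} = \psihat(\xi\xi^*) \geq \kappa\|\xi\|^2 .
$$
So $h$ is central and $h \geq \kappa$. As $\Cc$ is local, it contains
$h^{\pm1/2}$. For rows $\xi,\eta \in \Hh_\infty^nq$ we now have
$$
\scal{\eta}{\xi} = \psi(\xi\eta^*) = \psihat(h^{-1}\xi\eta^*).
$$
Finally, $\Hh_\infty^nq = \Hh_\infty\ox_\B\F$ is a composite of
equivalences, hence an equivalence between $\Cc$ and~$\B'$. It remains one
when both pairings are pulled back by the bimodule automorphism
$h^{-1/2}$. Lemma~\ref{lm:frame} then supplies the presentation required
in Condition~3.
\end{proof}

Without (S2), the same proof gives absolute continuity with respect to the
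old integral $\psi$, which is what is checked in~\cite{LRV}. The two
integrals always satisfy $\kappa\psi \leq \psihat \leq \|r\|\,\psi$.

\subsection{The fundamental class without gradings}

On a Riemannian manifold, $\eps$ grades $\Cc$, and
$\eps w^\op\eps = (\eps w\eps)^\op$. Define a representation $\alpha$ of
the graded algebra $C^\op$ by
$$
\alpha(w^\op) := e^{i\pi\eps/4}\,w^\op\,e^{-i\pi\eps/4}
= \begin{cases} w^\op & \text{for $w$ even},\\
-iw^\op\eps & \text{for $w$ odd}. \end{cases}
$$
Its graded commutators with $\D$ are $[\D,w^\op]$ and $-i[\D,w^\op]\eps$
respectively, so they are bounded. The cycle $(\Hh,\alpha,\D,\eps)$
defines the \textit{fundamental class} $\lambda \in KK(A\ox C^\op,\C)$ of
\cite[Prop.~4.25]{LRV}.

\begin{lemma}
\label{lm:half}
For odd $p$, the Riemannian manifolds are exactly the doubles of triples
$(\A,\Hh_0,\D_0)$ which satisfy Conditions 1--4 and~6, the grading clause
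excepted, and whose doubles have Clifford algebra $\Cc_0\oplus\Cc_0$. One
can take $\Cc_0 = \Cc^+ := \frac12(1+\Ga)\,\Cc$.
\end{lemma}

\begin{proof}
On a Riemannian manifold, the projectors $P_\pm = \frac12(1\pm\Ga)$ are
central in $\Cc$ and commute with~$\D$. They are interchanged by $\eps$,
since $\Ga$ is odd. Put $\Hh_0 = P_+\Hh$ and use $\eps$ to identify
$P_-\Hh$ with it. This exhibits a double, with $\Cc = \Cc^+\oplus\Cc^+$
and $\Phi = (\Phi_0,\Phi_0)$. In any double with Clifford algebra
$\Cc_0\oplus\Cc_0$, the smooth domain, the integral, the pairing and
$\Ga = \Ga_0\oplus-\Ga_0$ all split into two summands. So the conditions
hold for the double exactly when they hold for its half.
\end{proof}

For even $p$, put $(\Hh_0,\D_0,\Cc_0) = (\Hh,\D,\Cc)$. In both parities we
regard $C_0$ as ungraded, so that $[\D_0] \in KK^p(A\ox C_0^\op,\C)$.
Define an invertible class
$$
\iota \in KK(C^\op,\, C_0^\op\ox\Cl_1^p)
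$$
as follows. For even $p$ it is the class of the module $C_0^\op$, graded
by left multiplication by~$\Ga^\op$. For odd $p$ it is the isomorphism
$C = C_0\oplus C_0 \simeq C_0\ox\Cl_1$ that takes $(1,-1)$ to the
generator.

\begin{lemma}
\label{lm:ungrade}
The fundamental class is $\lambda = \iota\ox[\D_0]$.
\end{lemma}

\begin{proof}
Let $p$ be odd. Then $\alpha$ represents $(w,w)$ by $w^\op\oplus w^\op$,
and it represents $(1,-1)$ by
$-i\bigl(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\bigr)
\bigl(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\bigr)
= \bigl(\begin{smallmatrix}0&-i\\ i&0\end{smallmatrix}\bigr)$. This is the
double representing $[\D_0]$.

Let $p$ be even. Conjugation by $\eps$ and by $\Ga$ agree on the
generators of~$\Cc$, so $\eps w\Phi = \Ga w\Ga\Phi$. Thus
$\eps = \Ga\Ga^\op$, and $\Ga^\op$ commutes with~$\D$. The product
$\iota\ox[\D_0]$ reverses the grading and the sign of $\D$ on the subspace
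where $\Ga^\op = -1$. It is therefore represented on $\Hh$ by the
untwisted right action, the operator $\Ga^\op\D$ and the grading~$\eps$.

If $X$ anticommutes with a selfadjoint unitary $S$, then
$e^{\pm i\pi S/4}Xe^{\mp i\pi S/4} = \mp iXS$. Hence conjugation by
$e^{-i\pi\Ga/4}e^{i\pi\eps/4}$ acts, in two steps, as
$$
\Ga^\op\D \mapsto -i\D\Ga \mapsto \D, \qquad
w^\op \mapsto \alpha(w^\op) \mapsto \alpha(w^\op).
$$
It fixes $\A$ and $\eps$, so it carries this cycle to the one
defining~$\lambda$.
\end{proof}

\section{The main theorems}
\label{sec:main}

Let $\E$ be an equivalence between $\Cc_0$ and~$\A$. Grade $\E$ by $\Ga$
if $p$ is even, and tensor it with $\Cl_1 = \C^2$ if $p$ is odd. The
resulting graded equivalence and its conjugate have the mutually inverse
classes
\begin{equation}
\tau = [\E]\ox\iota^{-1} \in KK(A^\op\ox\Cl_1^p,\,C^\op), \qquad
\sigma = \iota\ox[\E^\sharp] \in KK(C^\op,\,A^\op\ox\Cl_1^p).
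\label{eq:sigma-tau}
\end{equation}
For a spin$^c$ manifold, $\Cc_0$ will denote its own Clifford algebra. The
graded algebra $C$ is then $C_0$ graded by $\Ga$, or $C_0\ox\Cl_1$,
according to the parity of~$p$.

\begin{thm}
\label{th:spin-riem}
Let $(\A,\Hh,\D,\cc)$ be a spin$^c$ manifold of dimension $p$, with class
$\mu \in KK(A\ox A^\op\ox\Cl_1^p,\C)$. Take $\E = \Hh_\infty$ and put
$\lambda := \sigma\ox\mu \in KK(A\ox C^\op,\C)$.
\begin{enumerate}
\item[\textup{(a)}] $\lambda$ satisfies Poincar\'e duality if and only if
$\mu$ does.
\item[\textup{(b)}] If Condition~S holds for $\F = \E^\sharp$, in
particular if $\E$ is centred, then $\lambda$ is the fundamental class of
a Riemannian manifold of dimension~$p$.
\end{enumerate}
\end{thm}

\begin{thm}
\label{th:riem-spin}
Let $(\A,\Hh,\D,\cc,\Phi)$ be a Riemannian manifold of dimension $p$, with
fundamental class~$\lambda$. Let $\E$ be an equivalence between $\Cc$
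\textup{(}$p$ even\textup{)} or $\Cc^+$ \textup{(}$p$ odd\textup{)}
and~$\A$, and put
$\mu := \tau\ox\lambda \in KK(A\ox A^\op\ox\Cl_1^p,\C)$.
\begin{enumerate}
\item[\textup{(a)}] $\mu$ satisfies Poincar\'e duality if and only if
$\lambda$ does.
\item[\textup{(b)}] If Condition~S holds for $(\A,\Hh_0,\D_0)$ and
$\F = \E$, in particular if $\E$ is centred, then $\mu$ is the class of a
spin$^c$ manifold of dimension~$p$.
\end{enumerate}
\end{thm}

Since $\tau = \sigma^{-1}$, the two operations are mutually inverse on
classes.

\subsection{Proof of Theorem \ref{th:spin-riem}}

Ad (a): For $u \in KK^*(\C,A)$ and $v \in KK^*(\C,C^\op)$, associativity
of the Kasparov product and graded commutativity of the exterior product
give
\begin{equation}
u\ox_A\lambda = \pm\,\sigma\ox(u\ox_A\mu), \qquad
v\ox_{C^\op}\lambda = (v\ox\sigma)\ox_{A^\op\ox\Cl_1^p}\mu .
\label{eq:duality}
\end{equation}
As $\sigma$ is invertible, each duality map for $\lambda$ is bijective
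exactly when the corresponding map for $\mu$ is.

Ad (b): Write the frame of (S2) as $x^*$, where $x = (x_1,\dots,x_n)$ is a
row in $\Hh_\infty$. Thus $xx^* = 1$ and $q = x^*x$. If $p$ is even,
replace each $x_i$ by the two vectors $\frac12(1\pm\Ga)x_i$. This changes
neither $xx^*$ nor the rank $\sum_i x_i^*x_i$, and it arranges that
$\Ga x = xS$ for a diagonal matrix $S$ of signs.

By Proposition~\ref{pr:axioms}, the compression satisfies Conditions 1--4.
Put
$$
\Phi := x \in \Hh_\infty^nq = \Hhat_\infty .
$$
The map $w \mapsto wx$ is a bijection $\Cc_0 \to \Hhat_\infty$, with
inverse $\xi \mapsto \xi x^*$. The element $z = h^{-1}xx^* = h^{-1}$ is
central, positive and invertible. As a left $\A$-module, $\Hhat_\infty$ is
a summand of $\Hh_\infty^n$, so it is finite projective by~(S3). An
element $w \in \B' = \Cc_0$ acts on the right by the matrix $x^*wx$. This
sends $v\Phi$ to $vw\Phi$, so it is the right action used to define the
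fundamental class.

If $p$ is even, put $\eps\xi := \Ga\xi S$. This grading of $\Hh^n$
commutes with $\A$ and anticommutes with~$\D_n$. Since
$\eps(wx) = \Ga w\Ga\,x$, it preserves $\Hhat$ and fixes~$\Phi$; hence it
also anticommutes with~$\Dhat$. So Condition~6 holds.

If $p$ is odd, pass to the double of the compression. Its Clifford algebra
is $\Cc_0\oplus\Cc_0$, by Proposition~\ref{pr:compress}(a) and
Remark~\ref{rk:conventions}(ii). It is thus Riemannian by
Lemma~\ref{lm:half}.

In either case, Lemma~\ref{lm:ungrade} and
Proposition~\ref{pr:compress}(b) show that the fundamental class is
$$
\iota\ox[\Dhat] = \iota\ox[\E^\sharp]\ox\mu = \sigma\ox\mu = \lambda .
\eqno\qed
$$

\subsection{Proof of Theorem \ref{th:riem-spin}}

Here also $\lambda = \sigma\ox\mu$, so (a) follows
from~\eqref{eq:duality}.

For (b), note that $\Cc_0$ is local by Lemma~\ref{lm:frame}. Apply
Proposition~\ref{pr:axioms} to $(\A,\Hh_0,\D_0)$, with $\B = \Cc_0$,
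$\F = \E$ and $\B' = \A$. It says precisely that the compression satisfies
Conditions 1--5. For odd $p$ its orientation operator is~$1$, so the
convention of Remark~\ref{rk:conventions}(ii) is met. By
Proposition~\ref{pr:compress}(b) and Lemma~\ref{lm:ungrade}, its class is
$$
[\E]\ox[\D_0] = [\E]\ox\iota^{-1}\ox\lambda = \tau\ox\lambda = \mu .
\eqno\qed
$$

\appendix

\section{Appendix on centred bimodules}

Let $\E$ be the equivalence occurring in either theorem. We drop the
subscript from $\Hh_0,\D_0,\Cc_0$. Since $\A \subset \Cc$, the module $\E$
is an $\A$-bimodule. Call it \textit{centred} if there are
$x_1,\dots,x_n \in \E$ with
$$
\textstyle\sum_i x_ix_i^* = 1, \qquad
ax_i = x_ia \quad\text{for all } a \in \A .
$$
This covers the classical case, and the standard spinor modules over
noncommutative tori. It is not a consequence of the axioms. On the circle,
compose the right action with a nontrivial rotation: Conditions 1--5 and~S
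still hold, but no nonzero vector commutes with~$\A$.

\begin{prop}
\label{pr:centred}
If $\E$ is centred, then Condition~S holds in both theorems. The
requirements \textup{(i)} and \textup{(ii)} of
Remark~\ref{rk:conventions} are then automatic.
\end{prop}

\begin{proof}
Embed $\A$ diagonally in the linking algebra, where it commutes with every
$x_i$ and~$x_i^*$. The copy of $a$ in $\Cc$ is then $\sum_j x_jax_j^*$.
For $\xi \in \E$ and $w \in \Cc$ we have expansions with left coefficients
in~$\A$:
\begin{equation}
\xi = \sum_i (x_i^*\xi)\,x_i, \qquad
w = \sum_{i,k} (x_i^*wx_k)\,x_ix_k^* .
\label{eq:expand}
\end{equation}
The coefficients are left $\A$-linear in $\xi$ and~$w$, which proves~(S3).

The projector $[x_i^*x_j]$ has entries in the centre of~$\A$. Its trace
$\rho = \sum_i x_i^*x_i$ is therefore an integer-valued function on the
spectrum of the centre of~$A$. It vanishes nowhere, since a central
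projector annihilating every $x_i$ would annihilate the full module~$\E$.
By~\eqref{eq:expand}, $\rho\xi = \xi\rho$ on~$\E$, so $\rho$ is also
central in~$\Cc$. In Theorem~\ref{th:spin-riem}, the frame $(x_i^*)$ has
rank~$\rho$. In Theorem~\ref{th:riem-spin}, the frame $(x_i\rho^{-1/2})$
has rank~$\rho^{-1}$. In each case the rank $r$ acts in the same way on
both sides of~$\Hh$, and (S2) holds with $h = r$. For odd $p$, the
operator $\Ga$ is central in $\Cc$, so it equals the element
$\rho^{-1}\sum_i x_i^*\Ga x_i$ of~$\A$. This gives~(ii).

For (S1), let $\Rr$ be the algebra spanned by the operators $wb^\op$, with
$w \in \Cc$ and $b \in \B$. By~\eqref{eq:expand}, a left $\A$-linear
endomorphism $T$ of $\E$, respectively of $\Cc$, is given by
$$
T\xi = \sum_{i,j} (x_jx_i^*)\,\xi\,(x_j^*Tx_i), \qquad
Tw = \sum_{i,j,k} (x_jx_i^*)\,w\,\bigl(x_kx_j^*\,T(x_ix_k^*)\bigr).
$$
As $\Hh_\infty$ is $\E$ or $\Cc\Phi$, every left $\A$-linear operator on
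it lies in~$\Rr$. Now $[[\D,b^\op],a] = [[\D,a],b^\op] = 0$, so
$[\D,b^\op] \in \Rr$. In particular it is bounded, which gives~(i).

From $\D b^\op = b^\op\D + [\D,b^\op]$ we see, by induction on $s$, that
$\B^\op$ and hence $\Rr$ act boundedly on every~$\Hh_s$. Say that an
operator has order $k$ if it is bounded from $\Hh_{s+k}$ to $\Hh_s$ for
all $s \geq 0$. Suppose that $\nabla^j(\B^\op)$ has order $j$ for all
$j \leq k$. By (P1) and the Leibniz rule, $\nabla^k(\Rr)$ has order~$k$.
Therefore
$$
\nabla^{k+1}(b^\op) = \D\,\nabla^k([\D,b^\op]) + \nabla^k([\D,b^\op])\,\D
$$
has order $k+1$. By induction and (P2), $\Rr \subset \OP^0$, which
proves~(S1).
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGM}
J. Bhowmick, D. Goswami and S. Mukhopadhyay,
``Levi-Civita connections for a class of spectral triples'',
arXiv:1809.06721.

\bibitem{Cacic}
B. \'Ca\'ci\'c,
``A reconstruction theorem for almost-commutative spectral triples'',
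Lett. Math. Phys. \textbf{100} (2012), 181--202; arXiv:1101.5908.

\bibitem{CP}
A. L. Carey and J. Phillips,
``Unbounded Fredholm modules and spectral flow'',
Can. J. Math. \textbf{50} (1998), 673--718.

\bibitem{CM}
P. S. Chakraborty and V. Mathai,
``The geometry of determinant line bundles in noncommutative geometry'',
J. Noncommut. Geom. \textbf{3} (2009), 559--578.

\bibitem{CGS}
F. Cipriani, D. Guido and S. Scarlatti,
``A remark on trace properties of $K$-cycles'',
J. Operator Theory \textbf{35} (1996), 179--189.

\bibitem{Book}
A. Connes, \textit{Noncommutative Geometry},
Academic Press, San Diego, 1994.

\bibitem{ConnesRecon}
A. Connes,
``On the spectral characterization of manifolds'',
J. Noncommut. Geom. \textbf{7} (2013), 1--82.

\bibitem{CMosc}
A. Connes and H. Moscovici,
``The local index formula in noncommutative geometry'',
Geom. Funct. Anal. \textbf{5} (1995), 174--243.

\bibitem{Kasparov}
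G. G. Kasparov,
``Equivariant $KK$-theory and the Novikov conjecture'',
Invent. Math. \textbf{91} (1988), 147--201.

\bibitem{Kucerovsky}
D. Kucerovsky,
``The $KK$-product of unbounded modules'',
$K$-Theory \textbf{11} (1997), 17--34.

\bibitem{LRV}
S. Lord, A. Rennie and J. C. V\'arilly,
``Riemannian manifolds in noncommutative geometry'',
J. Geom. Phys. \textbf{62} (2012), 1611--1638; arXiv:1109.2196.
Numbering follows the version of February 2012.

\bibitem{Plymen}
R. J. Plymen,
``Strong Morita equivalence, spinors and symplectic spinors'',
J. Operator Theory \textbf{16} (1986), 305--324.

\bibitem{RW}
I. Raeburn and D. P. Williams,
\textit{Morita Equivalence and Continuous-Trace $C^*$-algebras},
Amer. Math. Soc., Providence, RI, 1998.

\bibitem{Schweitzer}
L. B. Schweitzer,
``A short proof that $M_n(A)$ is local if $A$ is local and Fr\'echet'',
Int. J. Math. \textbf{3} (1992), 581--589.

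\bibitem{Uuye}
O. Uuye,
``Pseudo-differential operators and regularity of spectral triples'',
arXiv:0911.0816.

\bibitem{Zhang}
D. Zhang,
``Projective Dirac operators, twisted K-theory, and local index formula'',
arXiv:1008.0707.

\end{thebibliography}

\end{document}
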